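# Barcode entropy of relative symplectic cohomology beyond hyperbolic sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahn bounded the barcode entropy of relative symplectic cohomology from below by the entropy of hyperbolic sets, for Liouville domains with incompressible boundary in aspherical manifolds. We prove a stronger bound, for every domain with contact type boundary in every closed symplectic manifold. It counts classes of closed pseudo-orbits with nonzero index and requires no hyperbolicity. It is new also for the ordinary barcode entropy of Liouville domains, and it is positive for a Reeb flow on $S^5$ with no hyperbolic set. We also show that the relative barcode entropy depends only on the boundary and is at most the topological entropy, with equality in dimension four.

## 1. Introduction

Let $(Y,\alpha)$ be a closed contact manifold of dimension at least 3, with Reeb field $R$, Reeb flow $\varphi^t$ and topological entropy $h_{\rm top}(\alpha)$. All data are $C^\infty$, the form $\alpha$ may be degenerate, and the ground field is $\mathbb Q$.

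### 1.1. Previous results

Barcode entropy was introduced by Çineli, Ginzburg and Gürel [CGG]. For a Liouville domain $W$ with boundary $(Y,\alpha)$, let $b_\epsilon(\tau)$ count the bars of filtered symplectic homology that are longer than $\epsilon$ and start below $\tau$. Put
$$\hbar(W)=\lim_{\epsilon\to0}\limsup_{\tau\to\infty}\tau^{-1}\log^+b_\epsilon(\tau).$$

- Fender, Lee and Sohn [FLS] proved $\hbar(W)\le h_{\rm top}(\alpha)$. They proved independence of the filling for nondegenerate $\alpha$ and fillings with $c_1=0$.
- Çineli, Ginzburg, Gürel and Mazzucchelli [CGGM1] proved $\hbar(W)\ge h_{\rm top}(\varphi|_V)$ for compact hyperbolic sets $V$. This remains the general lower bound in their 2026 survey [CGGM2], where independence of the filling in general is stated as an expectation.
- Ahn defined the barcode entropy $\hbar(SH_M(K))$ of Varolgunes' relative symplectic cohomology [V], for a Liouville domain $K$ in a closed aspherical manifold $M$. For index-bounded boundary he proved $\hbar(SH_M(K))\le C(M,K)\,h_{\rm top}(\alpha)$ [A1]. The main theorem of [A2] is the lower bound by $h_{\rm top}(\varphi|_V)$, for hyperbolic $V$ and incompressible boundary.

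### 1.2. Essential entropy

Fix a Riemannian metric on $Y$. A *closed $\delta$-pseudo-orbit* is a pair $(T,\gamma)$, with $T>0$ and $\gamma\in C^0(\mathbb R/\mathbb Z,Y)$, such that
$$d\big(\gamma(x+t/T),\varphi^t\gamma(x)\big)<\delta\qquad\text{for all }x\in\mathbb R/\mathbb Z,\ t\in[0,1].$$
These pairs form an open set $\Omega_\delta$ containing all closed orbits. Its path components are the *$\delta$-classes*. The circle acts on each class by rotating loops. A class $\mathcal U$ is *framed* if some continuous map $\Phi:\mathcal U\to\mathbb R/\mathbb Z$ has nonzero degree along a rotation orbit.

Suppose that the set $\Gamma$ of closed orbits in $\mathcal U$ has bounded periods. Then $\Gamma$ is compact and open among all closed orbits. Perturb $\alpha$ slightly to a nondegenerate form and set
$$\chi(\mathcal U)=\sum_\gamma\operatorname{sign}\det(I-\Pi_\gamma).$$
Here $\Pi_\gamma$ is the linearized return map, and the sum is over the good unparametrized closed orbits near $\Gamma$. An orbit is *good* if its sign equals that of the underlying simple orbit, and *bad* otherwise.

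Let $\Gamma^{1/j}$ be the set of orbits whose $j$-th iterate is in $\Gamma$, let $\phi$ be Euler's function, and let $\operatorname{Ful}$ be the Fuller index [Fu]. Then
$$\chi(\mathcal U)=\sum_{j\ge1}\frac{\phi(j)}{j}\operatorname{Ful}(\Gamma^{1/j}).\tag{1}$$
Indeed, the $m$-th iterate of a simple orbit $\gamma$ contributes $m^{-1}\sum_{j\mid m}\phi(j)\operatorname{sign}\det(I-\Pi_\gamma^{m/j})$ to the right side. This is its sign if it is good, and $0$ if it is bad (compare [GGo]). So $\chi$ is independent of the perturbation.

Let $N_\delta(\tau)$ be the sum of $|\chi(\mathcal U)|$ over the framed $\delta$-classes all of whose closed orbits have period at most $\tau$. Define the *essential entropy*
$$h_{\rm ess}(\alpha)=\sup_{\delta>0}\ \limsup_{\tau\to\infty}\tau^{-1}\log^+N_\delta(\tau).$$
This is a small-scale analogue of the growth of Nielsen numbers; compare [Br, J].

### 1.3. Results

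Section 2 defines bar counts $n_{\lambda,\epsilon}(\tau)$ for relative symplectic cohomology, and their growth rate $\hbar(M,K)$, without topological assumptions. The parameter $\lambda$ is an energy cutoff.

**Theorem A.** *Let $M$ be any closed symplectic manifold and $K\subset M$ any compact domain with convex contact type boundary $(Y,\alpha)$.*

*(a) For every $\delta>0$ there is $\lambda_\delta>0$ such that $n_{\lambda,\epsilon}(\tau+6)\ge N_\delta(\tau)$ for all $\tau>0$ and $0<\epsilon<\lambda\le\lambda_\delta$. Hence $\hbar(M,K)\ge h_{\rm ess}(\alpha)$.*

*(b) $\hbar(M,K)\le h_{\rm top}(\alpha)$.*

*(c) $\hbar(M,K)$ depends only on $(Y,\alpha)$. It equals $\hbar(W)$ for every Liouville domain $W$ with this boundary.*

**Theorem B.** *For every Liouville domain $W$, we have $\hbar(W)\ge h_{\rm ess}(\alpha)$, and $\hbar(W)$ depends only on $(Y,\alpha)$.*

To estimate $h_{\rm ess}$, consider a compact locally maximal invariant set $V$ with a *cross-section*. By this we mean a smooth $\mathbb R/\mathbb Z$-valued function $\Theta$ near $V$ with $d\Theta(R)>0$. Let $\psi$ be the return map to $\Sigma=\Theta^{-1}(0)$, and write $V\cap\Sigma=V_1\sqcup\dots\sqcup V_m$ with each $V_i$ compact. For a word $w$ of length $k$, let $I(w)$ be the index of the set of fixed points of $\psi^k$ with itinerary $w$. Let $T(w)$ be the largest period of the corresponding closed orbits.

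**Theorem C.**

*(a) $h_{\rm ess}(\alpha)\ge h_{\rm top}(\varphi|_V)$ for every compact hyperbolic set $V$.*

*(b) Let $V$ be locally maximal with a cross-section, but not necessarily hyperbolic. For small $\delta$,*
$$N_\delta(\tau)\ge\sum_{T(w)\le\tau}|I(w)|,$$
*where $w$ runs over primitive words up to cyclic permutation. Moreover, if the return time on $V$ is at most $\bar T$, then*
$$h_{\rm ess}(\alpha)\ge\bar T^{-1}\limsup_{k\to\infty}k^{-1}\log^+|\operatorname{ind}(\psi^k,V\cap\Sigma)|.$$

*(c) There is a star-shaped domain in $\mathbb R^6$ whose Reeb flow has no nonempty compact hyperbolic set and has $h_{\rm ess}>0$.*

Thus the lower bound of [A2] needs neither asphericity, nor incompressibility, nor exactness of $K$, and it extends to topological horseshoes. A small copy of the domain in (c) embeds in the torus $T^6$ and satisfies all hypotheses of [A2]. There the bounds of [A2] and [CGGM1] are vacuous, while ours is positive.

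In dimension three, $h_{\rm top}(\alpha)$ is the supremum of the entropies of hyperbolic sets [LY, LS]. This gives:

**Corollary D.** *If $\dim M=4$, then $\hbar(M,K)=h_{\rm top}(\alpha)$ for every $K$ as in Theorem A.*

We do not claim equality in higher dimensions.

### 1.4. Comparison with Ahn's definition

The complexes in [A2] are generated by contractible orbits. All our arguments respect free homotopy classes; write a superscript $0$ for the contractible part.

Under the hypotheses of [A2], a loop in $Y$ is contractible in $M$ exactly when it is contractible in $K$. The proof of Theorem A(c) then gives $\hbar^0(M,K)=\hbar^0(K)$. By [A2, Theorem 3.5 and its proof], Ahn's module is the contractible part of the intrinsic filtered theory of $K$, with scalars extended. Hence
$$h^0_{\rm ess}(\alpha)\le\hbar(SH_M(K))=\hbar^0(M,K)\le h_{\rm top}(\alpha).$$
This identification is our only use of results from [A2]. If $Y$ is simply connected, the superscripts can be dropped.

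In general, the bound by $h_{\rm top}(\varphi|_V)$ must be read with noncontractible orbits included, as we do. For example, let $K$ be a small cotangent disc bundle of a closed totally geodesic Lagrangian in a compact complex hyperbolic threefold. The hypotheses of [A2] hold and the Reeb flow is Anosov, but no closed orbit is contractible.

## 2. The definition and the upper bound

Fix a collar $Y\times[1-3\eta,1+3\eta]\subset M$ with $\eta\le1/6$, on which $\omega=d(r\alpha)$ and $K=\{r\le1\}$. Fix a compatible almost complex structure $J$ that is cylindrical on the collar: it is dilation invariant, preserves $\ker\alpha$, and satisfies $J(r\partial_r)=R$.

Our conventions are $\omega(X_H,\cdot)=-dH$ and
$$\partial_su+J(\partial_tu-X_{H_s})=0,\qquad E(u)=\iint|\partial_su|^2.$$
The input $x_+$ is at $s=+\infty$ and the output $x_-$ is at $s=-\infty$. Let $\Lambda_{\ge0}$ be the Novikov ring in a variable $q$. A solution has weight $q^{E_{\rm top}}$, where
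$$E_{\rm top}=\int u^*\omega-\int H_+(x_+)\,dt+\int H_-(x_-)\,dt.$$
For monotone homotopies, meaning $\partial_sH_s\le0$, we have $E_{\rm top}\ge E$. Continuation from $H$ to $H+c$ is multiplication by $q^c$.

Put $\Lambda_\lambda=\Lambda_{\ge0}/q^\lambda\Lambda_{\ge0}$. We only use $\lambda$ well below the minimal area of a $J$-holomorphic sphere, and almost complex structures close to $J$. So no bubbling occurs, and Floer cohomology over $\Lambda_\lambda$ is defined by classical transversality. Two choices of $J$ give the same theory for all small $\lambda$. Completion does not affect reduction modulo $q^\lambda$, so relative symplectic cohomology with these coefficients is
$$SH_M(K;\Lambda_\lambda)=\varinjlim_{H|_K<0}HF(H;\Lambda_\lambda).$$
Let $\iota_H$ be the canonical map into this limit.

Let $\mu(Q)$ be the minimal number of generators of a module $Q$. Since $\Lambda_{\ge0}$ is a valuation ring, $\mu$ is additive on finite direct sums, and it does not increase on passing to quotients or finitely generated submodules. By Smith normal form, the homology of a free $\Lambda_\lambda$-complex of rank $m$ has $\mu\le m$.

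Let $f_\tau$ equal $0$ on $K$, $\tau(r-1)$ on $\{1\le r\le1+\eta\}$, and $\tau\eta$ elsewhere. For $0<\epsilon<\lambda$ define
$$n_{\lambda,\epsilon}(\tau)=\sup_{H<f_\tau}\mu(q^\epsilon\operatorname{im}\iota_H),\qquad
\hbar(M,K)=\limsup_{\lambda\to0}\lim_{\epsilon\to0}\limsup_{\tau\to\infty}\frac{\log^+n_{\lambda,\epsilon}(\tau)}{\tau}.$$

This counts bars for the following reason. Take a finite filtered complex, weight its differential by action differences, and reduce modulo $q^\lambda$. Each finite endpoint of a bar of length $l$ then contributes one summand $\Lambda_{\min(l,\lambda)}$ to the homology. The summand survives multiplication by $q^\epsilon$ exactly when $l>\epsilon$.

If $H$ is nondegenerate and $f_\tau-\epsilon<H<f_\tau$, then $q^\epsilon\iota_{H_1}$ factors through $HF(H;\Lambda_\lambda)$ for every $H_1<f_\tau$. Therefore
$$n_{\lambda,\epsilon}(\tau)\le\#\operatorname{Fix}\varphi_H^1.\tag{2}$$

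Call $H$ *radial* if it is locally constant off the collar and equals $h(r)$ on it, with $h'\ge0$ supported in $(1-\eta,1+\eta)$.

**Proof of Theorem A(b).** We use the Crofton argument of [CGG]. Choose functions $F_1,\dots,F_d$ whose differentials span every cotangent space of $M$. Let $\psi_b$ be the time-one map of $F_b=\sum b_iF_i$. Fix a function $c(t)$ supported in $(0,1)$ with integral $1$. For $b$ in a small closed ball $D\subset\mathbb R^d$, we have $|cF_b|<\epsilon/3$, and $\Psi(b,x)=(x,\psi_bx)$ is a submersion.

Choose a radial $H$ with
$$f_\tau-2\epsilon/3<H<f_\tau-\epsilon/3,\qquad h'\le\tau,\qquad\int|h''|\le2\tau.$$
The Hamiltonian $H-c(t)F_b\circ\varphi_H^{-t}$ lies between $f_\tau-\epsilon$ and $f_\tau$ and generates $\varphi_H^1\psi_b^{-1}$. Its fixed points correspond to the fibre over $b$ of the projection $\Psi^{-1}(\operatorname{graph}\varphi_H^1)\to D$. By Sard's theorem they are nondegenerate for almost every $b$. Integrating (2) over $D$, the area and coarea formulas give
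$$n_{\lambda,\epsilon}(\tau)\le C\operatorname{vol}(\operatorname{graph}\varphi_H^1),$$
with $C$ independent of $\tau$.

On the collar, $\varphi_H^1(y,r)=(\varphi^{h'(r)}y,r)$. So this volume is at most $C'(1+\tau)\max_{0\le t\le\tau}\operatorname{vol}(\operatorname{graph}\varphi^t)$. Yomdin's theorem [Y] bounds the volume growth rate of a submanifold under a smooth map by the topological entropy. Apply it to the diagonal and $\mathrm{id}\times\varphi^1$. ∎

## 3. Reduction to a complex in the collar

Related locality results for Liouville domains appear in [FLS] and [Gr]. We need a version that uses only the collar and keeps track of periods.

### 3.1. Almost conservation of the period

The set $\mathcal S$ of periods of closed Reeb orbits is closed and, by Sard's theorem, has measure zero. Put
$$T_0=\min(\mathcal S\cup\{1\}),\qquad\kappa=\min(\eta,T_0)/10,\qquad N=\{|r-1|\le2\eta\}.$$
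Extend $\alpha|_N$ to a one-form $\beta$ on $M$. For a loop $x$, put $P(x)=\int x^*\beta$. For every radial $H$,
$$\iota_{X_H}d\beta=0.\tag{3}$$

Fix a Morse function $f$ equal to $r$ on the collar, and let $B$ be its number of critical points. We perturb a radial Hamiltonian to $\tilde H=H+\nu f+F$. Here $\nu>0$, and $F$ is time dependent and supported in a fixed compact subset of $\{h'>0\}$. We also perturb $J$ generically. Near finitely many prescribed levels with $h'\notin\mathcal S$, we keep $F=0$ and leave $J$ unchanged. "Small" means $C^\infty$-small, with a threshold depending on the unperturbed data.

The orbits of a small perturbation are of two kinds. The *short* ones are the $B$ critical points of $f$. The *long* ones are close to nonconstant orbits of $H$.

**Lemma 1.** *There is $E_0\in(0,\kappa)$ with the following property. Let $H_s$ be any homotopy of radial Hamiltonians, independent of $s$ on $s\le-1$ and on $s\ge1$. For small perturbations, every solution with $E(u)\le E_0$ satisfies:*

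*(i) the function $p(s)=P(u(s,\cdot))$ has oscillation less than $\kappa$;*

*(ii) if one end is long, then both are, and $u$ lies in $N$.*

*Proof.* Let $\varsigma=\sup|X_{\tilde H_s}-X_{H_s}|$. By (3),
$$|p'(s)|\le C\|\partial_su\|_{L^2(S^1)}\big(\|\partial_su\|_{L^2(S^1)}+\varsigma\big),$$
where $C$ is independent of $H_s$.

Choose an open set $O\supset\mathcal S\cup\{0\}$ of measure less than $\kappa/4$. By Arzelà–Ascoli, $\|\dot x-X_{H_\pm}\|_{L^2}$ has a positive lower bound on loops with $P(x)\notin O$. So for small perturbations, $\|\partial_su\|_{L^2(S^1)}\ge\varsigma$ whenever $|s|\ge1$ and $p(s)\notin O$. The interval $p(\mathbb R)$ therefore has length at most
$$\kappa/4+2CE(u)+C\varsigma\sqrt{2E(u)}.$$
This proves (i) if $2CE_0<\kappa/2$. It follows that a long end forces $p\ge T_0/2$, so the other end is long too.

Suppose that such solutions leave $N$ for arbitrarily small perturbations. Take $E_0$ below the bubbling threshold. After translation, they converge locally to a solution of an unperturbed radial equation that has $p\ge T_0/2$ and meets $\{|r-1|=3\eta/2\}$.

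At both ends, this solution accumulates only on nonconstant orbits, which lie in $\{|r-1|<\eta\}$. Take a ball of fixed radius about the intersection point, with closure inside $\{\eta<|r-1|<2\eta\}$. Over this ball the solution is a proper nonconstant holomorphic curve. The monotonicity lemma bounds its energy below by a constant depending only on the collar and $J$. Take $E_0$ smaller than that constant. ∎

From now on $3\lambda\le E_0$. By Lemma 1, Floer complexes and continuation maps over $\Lambda_\lambda$ split into short and long parts. For a long orbit put
$$\mathcal A(x)=\int x^*(r\alpha)-\int\tilde H(x)\,dt,\qquad \mathcal D(x)=P(x)-\mathcal A(x).$$
A solution in $N$ has $E_{\rm top}=\mathcal A(x_+)-\mathcal A(x_-)$. Hence, for the solutions in Lemma 1(ii) with $|E_{\rm top}|\le E_0$,
$$|P(x_+)-P(x_-)|<\kappa,\qquad|\mathcal D(x_+)-\mathcal D(x_-)|<2\kappa.\tag{4}$$

Give $q^cx$ the real *degree* $\mathcal A(x)+c$. Differentials and continuation maps preserve it. For a module $Q$ graded in this way, let $Q_{\le a}$ be its quotient by the part of degree greater than $a$. This operation commutes with homology.

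We also use the *no-escape lemma* [CO, Lemma 2.2] in the exact manifold $N$. Suppose that the data near $\{r=c\}$ are radial, cylindrical and independent of $(s,t)$, and that $\partial_s\tilde H_s\le0$ on $\{r\ge c\}$. Then a solution in $N$ with both ends in $\{r<c\}$ lies in $\{r\le c\}$.

### 3.2. The model complex

Given $0<\theta<\kappa/2$ and a large $\sigma_*\notin\mathcal S$, a *model* is a smooth function $h_0$ on $(0,1]$ such that:

- $h_0=0$ for $r\le1-\theta/\sigma_*$;
- $h_0'(r)/r$ has positive derivative for $r>1-\theta/\sigma_*$;
- $h_0'(1)=\sigma_*$.

By convexity, $0\le h_0\le\theta$, and its nonconstant orbits satisfy $0\le\mathcal D\le\theta$.

For $\sigma\in(4,\sigma_*]\setminus\mathcal S$, define $r_\sigma$ by $h_0'(r_\sigma)=\sigma$. A radial Hamiltonian is *$\sigma$-standard* if $h=h_0$ for $r\le r_\sigma$, $h'\ge\sigma$ on $[r_\sigma,1+\eta/2]$, and $h$ is concave beyond $1+\eta/2$. An orbit of period $T\le\sigma-2$ outside $\{r<r_\sigma\}$ then satisfies
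$$\mathcal D=h(1)+\int_1^r(h'-T)\ \ge\int_1^{1+\eta/2}(h'-T)\ \ge\eta.\tag{5}$$

Each argument below involves finitely many values of $\sigma$, and the $r_\sigma$ are our prescribed levels. We choose one small regular perturbation of the model and use it on $N\cap\{r\le r_\sigma\}$ for every $\sigma$-standard Hamiltonian involved.

Let $L$ be the free $\Lambda_\lambda$-module on the long orbits of the perturbed model with action at most $\sigma_*-4$. Its differential counts trajectories in $N\cap\{r\le1\}$.

**Lemma 2.** *For small perturbations, $L$ is a complex. If $H$ is $\sigma$-standard and $a\le\sigma-4$, then $L_{\le a}$ is a direct summand of $CF^{\rm long}(\tilde H)_{\le a}$.*

*Proof.* Let $x$ be a long model orbit of action at most $\sigma-4$. Suppose a trajectory of energy at most $E_0$ joins it to $y$, in either direction. By (4), $P(y)<\sigma-3$ and $\mathcal D(y)<3\kappa$. By (5), $y$ lies in $\{r<r_\sigma\}$. The no-escape lemma puts the trajectory in $N\cap\{r\le r_\sigma\}$. This gives the splitting. Taking $\sigma=\sigma_*$ exhibits $L$ as a subcomplex of a Floer complex. ∎

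Put $\ell(c,a)=\mu\big(q^c\,H(L_{\le a})\big)$.

**Proposition 3.** *Let $6\le\tau\le\sigma_*-6$ and $4\theta<\epsilon<\lambda$. For all small perturbations of the model,*
$$\ell(\epsilon+4\theta,\tau-5)\le n_{\lambda,\epsilon}(\tau)\le\ell(\epsilon-4\theta,\tau+2)+B.$$

*Proof. First inequality.* Choose $\sigma\in(\tau-1,\tau)\setminus\mathcal S$. Choose a $\sigma$-standard $H$ with $h'\le\tau$, and with $h'<h_0'$ on $(r_\sigma,1]$. Then $H\le f_\tau+\theta$, so there is a nondegenerate $H_1$ with $H-3\theta<H_1<f_\tau$.

Finitely many relations in a direct limit hold at a finite stage. So there is $H_2\ge H_1$, negative on $K$, whose continuation map satisfies
$$\mu(q^\epsilon\operatorname{im}c_{H_1,H_2})\le n_{\lambda,\epsilon}(\tau).$$
Choose a $\sigma_*$-standard $G>H_2$ that is strictly larger than $H$ beyond the level $r_\sigma$. For small perturbations, $\tilde H\le\tilde G$ and
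$$\tilde H-4\theta<H_1\le H_2<\tilde G.$$
Thus $\mu(q^{\epsilon+4\theta}\operatorname{im}c_{\tilde H,\tilde G})\le n_{\lambda,\epsilon}(\tau)$.

Take the homotopy from $\tilde H$ to $\tilde G$ to be constant on $N\cap\{r\le r_\sigma\}$. Apply the no-escape lemma just below $r_\sigma$. Continuation solutions between generators of $L_{\le\tau-5}$ then solve a regular $s$-independent equation, so the rigid ones are constant. The component of $c_{\tilde H,\tilde G}$ on this summand is therefore the identity. Hence $\operatorname{im}c_{\tilde H,\tilde G}$ surjects onto $H(L_{\le\tau-5})$.

*Second inequality.* Choose a radial $H$ with $f_\tau-\theta<H<f_\tau$ and $h'\le\tau$. Its nonconstant orbits have $P\le\tau$ and $\mathcal D\le2\eta\tau\le\tau$. Choose a $\sigma_*$-standard $G>H$ so large that the last integral in (5) exceeds $\tau+1$ for all $T\le\sigma_*-2$.

For every $H_1<f_\tau$ we have
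$$H_1-4\theta<\tilde H-2\theta<\tilde G-2\theta,$$
and the last function is negative on $K$. Hence $n_{\lambda,\epsilon}(\tau)\le\mu(q^{\epsilon-4\theta}\operatorname{im}c_{\tilde H,\tilde G})$.

The short part contributes at most $B$. By (4) and the choice of $G$, every long output of the continuation map is a model orbit of action less than $\tau+1$. So the long part of the image lies in degrees below $\tau+2$. By Lemma 2 it embeds in $H(L_{\le\tau+2})$. ∎

### 3.3. Liouville fillings and independence

Let $W$ be a Liouville domain with boundary $(Y,\alpha)$. Extend $h_0$ to an increasing sequence of convex radial Hamiltonians $G_j$ on the completion, linear at infinity and tending to $\infty$ off $W$. Perturb them all in the same way on $W$.

Their orbits of action at most $\sigma_*-4$ lie in $W$. By the no-escape lemma, these span a filtered complex $C$ independent of $j$, on which continuation is the identity. The proof of Lemma 1 applies in $W$. So the weighted version of $C$, reduced modulo $q^\lambda$, is the sum of $L$ and a complex of bounded rank. We again write $B$ for the bound. In particular, $L$ is defined here without any closed manifold.

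Each $\tilde G_j-2\theta$ is negative on $W$. Conversely, every Hamiltonian that is negative on $W$ and linear at infinity lies below some $\tilde G_j+\theta$. Thus the persistence modules of $C$ and of symplectic homology, truncated at $\sigma_*-5$, are $2\theta$-interleaved.

A bar of $C$ born at $b$ gives one cyclic summand generated in degree $b$, and at most one more, generated in higher degree. Stability of barcodes now gives
$$b_{2c}(a-2)-B\le\ell(c,a)\le2b_{c/2}(a+1)\qquad(8\theta\le c<\lambda,\ a\le\sigma_*-7).\tag{6}$$

**Proof of Theorem A(c) and of independence in Theorem B.** Given two ambient manifolds, use the same cylindrical $J$, model and perturbation in both. The complex $L$ is then the same. If the collar widths differ, apply Lemma 1 with the thinner one.

Fix a sufficiently small $\lambda$. For each $\tau$ and $\epsilon<\lambda/2$, take $\theta\le\epsilon/100$ and $\sigma_*>\tau+20$. For large $\tau$, Proposition 3 and (6) give
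$$n^{M,K}_{\lambda,\epsilon}(\tau)\le n^{M',K'}_{\lambda,\epsilon/2}(\tau+7)+B,$$
$$b_{4\epsilon}(\tau-7)-B\le n_{\lambda,\epsilon}(\tau)\le2b_{\epsilon/4}(\tau+3)+B,$$
$$b^W_{2\epsilon}(\tau-2)\le2b^{W'}_{\epsilon/2}(\tau+1)+B.$$
Take growth rates, let $\epsilon\to0$, and use symmetry. ∎

## 4. Cylinders of small energy consist of pseudo-orbits

The principle of this section is due to Ginzburg and Gürel [GG]; see [CGGM1] for Reeb flows. We need an estimate that is uniform over all models, although their second derivatives are unbounded. Averaging the radial equation, as in Step 1, is an idea of Bourgeois and Oancea [BO1].

**Proposition 4.** *For every $\delta>0$ there is $E_\delta>0$, independent of the model, with the following property. Let $u=(v,r):\mathbb R\times S^1\to Y\times[1/2,1]$ solve the Floer equation for $(h_0,J)$, with $E(u)\le E_\delta$ and $p(s)=\int v(s,\cdot)^*\alpha\ge T_0/2$. Then $(p(s),v(s,\cdot))\in\Omega_\delta$ for all $s$.*

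*Proof.* Write $E=E(u)$. The $\ker\alpha$-component of $dv$ is complex linear. Hence $v^*d\alpha\ge0$ and $\int v^*d\alpha\le2E$. So $p$ is nondecreasing, with limits $T_-\le T_+\le T_-+2E$.

The ends of $u$ accumulate on orbits with these periods. Hence $r(s,\cdot)\to r_\pm$ uniformly, where $h_0'(r_\pm)=T_\pm$. In particular $r_-\le r_+$.

Put $T=T_+$ and rescale the domain to $\mathbb R\times\mathbb R/T\mathbb Z$, which preserves energy. With $\rho=\log r$ and $g=h_0'(r)/T$, the equation gives
$$\partial_s\rho=\alpha(\partial_tv)-g,\qquad\partial_t\rho=-\alpha(\partial_sv).\tag{7}$$

*Step 1: the speed $g$ is close to $1$ in local mean.* By (7),
$$\Delta\rho+T^{-1}rh_0''(r)\,\partial_s\rho=d\alpha(\partial_sv,\partial_tv)\ge0.$$
The maximum principle gives $r\le r_+$. So $w=\log r_+-\rho$ takes values in $[0,1]$. Since $h_0'/r$ is nondecreasing,
$$0\le g\le e^{-w}\le1-w/2.$$
Put $m(s)=\int_0^Tw\,dt$. Integrating the first equation in (7) gives
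$$m'(s)+\int_0^T(1-g)\,dt=T-p(s)\le2E.$$
Thus $m'+m/2\le2E$. As $m$ is bounded on $\mathbb R$, it follows that $m\le4E$. Integrating in $s$, we obtain
$$\int_{s_0}^{s_1}\!\int_0^T(1-g)\,dt\,ds\le\big(2(s_1-s_0)+4\big)E.\tag{8}$$

*Step 2: equicontinuity.* Consider a sequence of rescaled solutions $u_n$, for arbitrary models, with $E(u_n)\to0$. Lift them to $\mathbb R^2$. Their periods are at least $T_0$, and
$$|\partial_su_n+J\partial_tu_n|\le C,\qquad|du_n|\le C(1+|\partial_su_n|).\tag{9}$$

There is $d_0>0$ such that, on any disc whose image has diameter at most $d_0$, the first bound gives an interior $W^{1,4}$ bound depending only on the radius. To see this, use a chart where $J$ is nearly constant. Apply the Calderón–Zygmund inequality to a cutoff of the map, and absorb the error term.

Let $a_n(z)$ be the largest radius, at most $1$, of a disc about $z$ whose image has diameter at most $d_0$. Each $u_n$ has bounded gradient, since its energy is finite and the target is exact. So $\inf a_n>0$.

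Suppose that $\inf a_n\to0$ along a subsequence. Choose $z_n$ with $a_n(z_n)\le2\inf a_n$, and consider the maps $z\mapsto u_n(z_n+a_n(z_n)z)$. They send all discs of radius $1/2$ to sets of diameter at most $d_0$, so they are equicontinuous. By (9), their Dirichlet energies on compact sets tend to zero. A subsequence therefore converges locally uniformly to a constant. But the image of the disc of radius $2$ has diameter greater than $d_0$, a contradiction.

Hence the $a_n$ are uniformly bounded below, and the $u_n$ are equicontinuous.

*Step 3: conclusion.* If the proposition fails, then after translations there are such $u_n$, and $t_n\in[0,1]$, with
$$d\big(v_n(0,t_nT_n/p_n(0)),\ \varphi^{t_n}v_n(0,0)\big)\ge\delta.$$
Here $T_n/p_n(0)\to1$. Pass to a locally uniform limit $u$. Both $\partial_su_n$ and $\partial_tu_n-g_nR$ tend to zero in $L^2_{\rm loc}$, and $g_n\to1$ in $L^1_{\rm loc}$ by (8). So $\partial_su=0$ and $\partial_tu=R$. This contradicts the displayed inequality. ∎

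**Corollary 5.** *Take $E_\delta\le E_0$. For small perturbations of a model, possibly $s$-dependent on $[-1,1]$, every solution in $N\cap\{r\le1\}$ with long ends and energy at most $E_\delta$ defines a path $s\mapsto(p(s),v(s,\cdot))$ in $\Omega_\delta$, endpoints included.*

*Proof.* Otherwise translate an offending loop to $s=0$ and let the perturbation tend to zero. A local limit satisfies the hypotheses of Proposition 4. This contradicts openness of $\Omega_\delta$. The endpoints are covered by the constant solutions. ∎

## 5. Classes of nonzero index produce long bars

**Proposition 6.** *Let $3\lambda\le E_\delta$, $0<c<\lambda$ and $\tau\le\sigma_*-6$. There are arbitrarily small perturbations of the model for which $\ell(c,\tau+1)\ge N_\delta(\tau)$.*

Together with Proposition 3, applied with $4\theta<\min(\epsilon,\lambda-\epsilon)$, this proves Theorem A(a). Together with (6), it completes the proof of Theorem B.

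There are two difficulties. First, the actions in one class may spread over a long interval, so its differential squares to zero only modulo a power of $q$. Second, circle symmetry makes its Euler characteristic vanish. The next lemma handles the first difficulty.

**Lemma 7.** *Let $C$ be a finite free $\mathbb Z/2$-graded complex over $\Lambda_{2\lambda}$ with Euler characteristic $\chi$. Then $H(C\otimes\Lambda_\lambda)$ contains $\Lambda_\lambda^{|\chi|}$.*

*Proof.* If $d\equiv0$ modulo $q^\lambda$, this is clear. Otherwise choose a matrix entry of least valuation $b<\lambda$. Row and column operations preserving parity give a splitting $C=\langle x\rangle\oplus\langle y\rangle\oplus C'$ with
$$dx=q^by,\qquad dw=d'w+a(w)x\quad(w\in C',\ d'w\in C').$$
The identity $d^2=0$ gives $q^b\,dy=0$, $q^ba(w)=0$ and $d'^2=0$. So $dy$ and $a(w)$ are divisible by $q^{2\lambda-b}$, hence by $q^\lambda$. Thus $(C',d')$ is a complex over $\Lambda_{2\lambda}$ with the same Euler characteristic, and modulo $q^\lambda$ it is a direct summand of $C$. Induct on the rank. ∎

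For the second difficulty we twist by a local system that is nontrivial along rotation orbits. For other uses of local systems on loop spaces, see [AFO].

**Proof of Proposition 6.** By Corollary 5, $L$ is a direct sum of complexes $L_{\mathcal U}$ indexed by $\delta$-classes. Let $\mathcal U$ be a class counted in $N_\delta(\tau)$. For small perturbations, the generators of $L_{\mathcal U}$ are exactly the orbits near the closed orbits in $\mathcal U$. So $L_{\mathcal U}$ lies in degrees below $\tau+1$. It suffices to prove
$$\mu\big(q^cH(L_{\mathcal U})\big)\ge|\chi(\mathcal U)|.\tag{10}$$

*Step 1: the perturbation.* Near the levels carrying nonconstant orbits, replace $r$ by $re^{k_0}$ in the Hamiltonian $h_0+\nu r$, where $k_0:Y\to\mathbb R$ is small and generic. The long orbits of this autonomous Hamiltonian correspond to closed orbits $\gamma$ of $e^{-k_0}\alpha$. These are nondegenerate and have pairwise distinct actions $\mathcal A(\gamma)$.

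Next make a much smaller time-dependent perturbation that splits each circle of orbits into two generators $\check\gamma,\hat\gamma$. We use the standard local computation [CFHW, BO2]:

- the parity of $\check\gamma$ is given by $\operatorname{sign}\det(I-\Pi_\gamma)$, up to a global sign, and $\hat\gamma$ has the opposite parity;
- the local differential sends $\hat\gamma$ to $0$ if $\gamma$ is good, and to $\pm2\check\gamma$ if $\gamma$ is bad.

Reweight all counts by assigning the action $\mathcal A(\gamma)$ to both generators. The second perturbation is much smaller than the gaps between these actions. So all exponents remain nonnegative, and exponent zero occurs only within a pair. Since trajectories of energy up to $3\lambda$ stay in their class, we obtain a complex $L'$ over $\Lambda_{2\lambda}$ on the generators in $\mathcal U$.

Diagonal rescaling gives chain maps
$$L'\otimes\Lambda_\lambda\longrightarrow L_{\mathcal U}\longrightarrow L'\otimes\Lambda_\lambda\tag{11}$$
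whose composition is $q^{c'}$. We may arrange that $c+c'<\lambda$.

*Step 2: twisting.* Let $\Phi$ be a framing, of degree $k\ne0$. Let $A$ be the localization of $\mathbb Q[z]$ at the prime ideal $(z-1)$. Choose a real lift of $\Phi$ at each generator. A path in $\mathcal U$ between generators then has an integer winding number $j$.

Give each trajectory the additional weight $z^j$. The one-dimensional moduli spaces consist of paths in $\mathcal U$, so the two ends of each component have the same total weight. We obtain a complex $L^z$ over $A\otimes_{\mathbb Q}\Lambda_{2\lambda}$, with $L^z/(z-1)L^z=L'$.

We claim that $z-1$ is null-homotopic on $L^z$. Use the family of equations defining the BV operator. For $a\in[0,1]$, interpolate on $N\cap\{r\le1\}$ from the Floer data shifted in time by $a$ at the input to the unshifted data at the output. Use constant data at $a=0,1$.

These are small perturbations of the model, and their nonmonotonicity is bounded by the size of the second perturbation. So their reweighted exponents are nonnegative, and solutions with exponent below $2\lambda$ have energy below $3\lambda$. By the proof of Lemma 2 and by Corollary 5, those with input in $\mathcal U$ define paths in $\mathcal U$.

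Count rigid pairs $(a,u)$, using the winding number of rotation through $a$ followed by $u$. This defines an odd operator $\Delta$. The boundary of a one-dimensional moduli space consists of broken solutions and of constant solutions at $a=0,1$. The latter have winding numbers $0$ and $k$. Hence
$$d\Delta+\Delta d=\pm(z^k-1).\tag{12}$$
The signs are those of the usual identity $d\Delta+\Delta d=0$, which is the case $z=1$. Since $(z^k-1)/(z-1)$ is a unit in $A$, the claim follows.

*Step 3: one generator for each good orbit.* Let $d_0$ be the exponent-zero part of the differential of $L^z$, and write $d_0\hat\gamma=a_\gamma(z)\check\gamma$. The exponent-zero part of (12) shows that $a_\gamma$ divides $z-1$ in $A$. By Step 1, $a_\gamma(1)=0$ exactly when $\gamma$ is good. So $a_\gamma$ is a unit for bad orbits, and a unit times $z-1$ for good ones.

Thus the $A$-span of the generators, with differential $d_0$, has homology $\bigoplus_{\gamma\text{ good}}\mathbb Q\check\gamma$. Choose a $\mathbb Q$-linear deformation retraction onto this homology and tensor it with $\Lambda_{2\lambda}$.

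The operator $d-d_0$ is divisible by a fixed positive power of $q$. So the series in the homological perturbation lemma terminates. It follows that $L^z$ is homotopy equivalent, over $\Lambda_{2\lambda}$, to a finite free complex with one generator for each good orbit. Its Euler characteristic is $\pm\chi(\mathcal U)$. By Lemma 7,
$$\Lambda_\lambda^{|\chi(\mathcal U)|}\subset H(L^z\otimes\Lambda_\lambda).$$

*Step 4: untwisting.* Consider the exact sequence
$$0\to L^z\otimes\Lambda_\lambda\xrightarrow{\,z-1\,}L^z\otimes\Lambda_\lambda\to L'\otimes\Lambda_\lambda\to0.$$
By Step 2, $z-1$ vanishes on homology. So $H(L^z\otimes\Lambda_\lambda)$ injects into $H(L'\otimes\Lambda_\lambda)$. Since $c+c'<\lambda$, we get
$$\mu\big(q^{c+c'}H(L'\otimes\Lambda_\lambda)\big)\ge|\chi(\mathcal U)|.$$
By (11), this module is a subquotient of $q^cH(L_{\mathcal U})$. This proves (10). ∎

## 6. Proof of Theorem C

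### (a) Hyperbolic sets

We use two standard facts, also used in [CGGM1] and [A2]. The entropy of a compact hyperbolic set is at most the supremum of the entropies of locally maximal hyperbolic sets; this follows from the variational principle and [LY]. For a locally maximal hyperbolic set, entropy equals the exponential growth rate of its simple closed orbits [FH].

It therefore suffices to find $\delta$ such that each simple closed orbit $\gamma\subset V$ is the only closed orbit in its $\delta$-class, and this class is framed. Such a class has $\chi=\pm1$.

Let $\mathcal T_\gamma$ be the disc bundle of radius $d_1$ in $\gamma^*\ker\alpha$. For small $d_1$, the exponential map immerses it in $Y$, with bounds independent of $\gamma$. Suppose that a closed $\delta$-pseudo-orbit lifts to $\mathcal T_\gamma$. Sample the lift at unit time intervals, obtaining base and fibre coordinates $(t_j,\zeta_j)$ for $j\in\mathbb Z$. Then $t_{j+1}-t_j$ is close to $1$, and
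$$\zeta_{j+1}=D\varphi^{t_{j+1}-t_j}\zeta_j+O(|\zeta_j|^2+\delta).$$
On $V$ we have $\ker\alpha=E^s\oplus E^u$. Summing stable components forward and unstable components backward gives
$$\sup|\zeta_j|\le C\big(\sup|\zeta_j|^2+\delta\big),$$
with $C$ depending only on $V$. Choose $Cd_1\le1/2$ and $2C\delta<d_1/2$. Then every lift lies in the half-size tube, and every lift of a true closed orbit lies on the core.

Consequently, degree-one lifts persist uniquely under uniformly small changes of the loop. They form a finite covering of the class of $\gamma$, and this class contains no other closed orbit.

For a degree-one lift, let $b(x)\in\mathbb R$ be its base coordinate, normalized so that $b(x+1)=b(x)+1$. Sum $\int_0^1(b(x)-x)\,dx$ modulo $1$ over all degree-one lifts. This gives a framing of positive degree. ∎

### (b) Isolated sets with a cross-section

Choose a compact isolating neighbourhood $U$ of $V$ on which $d\Theta(R)>0$. As $\delta\to0$, closed $\delta$-pseudo-orbits contained in $U$ lie arbitrarily close to $V$. Otherwise a limit would be a full orbit in $U$ not contained in $V$. So for small $\delta$, containment in $U$ is an open and closed condition in $\Omega_\delta$.

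Along such a pseudo-orbit $\gamma$, a real lift $\tilde\Theta$ increases over every time interval longer than $C\delta$. So the degree $k$ of $\Theta\circ\gamma$ is positive. Also, all points where $\tilde\Theta$ equals a given integer lie near a single $V_i$. Hence $\gamma$ has a cyclic itinerary of length $k$, which is locally constant. The formula
$$\Phi=\int_0^1\big(\tilde\Theta(\gamma(x))-kx\big)\,dx\pmod1$$
gives a framing of degree $k$.

Thus the pseudo-orbits in $U$ with a given cyclic itinerary form a union of framed classes. Their closed orbits lie in $V$. If $w$ is primitive, these orbits are simple, and each corresponds to exactly one fixed point with itinerary $w$. The same holds after a small perturbation. So the indices $\chi$ of these classes sum to $I(w)$. The triangle inequality gives the first assertion.

Now put $I_k=\operatorname{ind}(\psi^k,V\cap\Sigma)$. The orbits of degree $k$ have Fuller index $I_k/k$. By (1), the indices of the classes of degree $k$ sum to
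$$\chi_k=k^{-1}\sum_{j\mid k}\phi(j)I_{k/j}.$$
Let $0<b<\limsup k^{-1}\log^+|I_k|$. The sequence $|I_k|e^{-bk}$ is unbounded. Take $k$ at which it attains a new maximum. Then $|I_{k/j}|\le|I_k|e^{-bk/2}$ for divisors $j\ge2$. Since $\sum_{j\mid k}\phi(j)=k$, for large such $k$ we get
$$N_\delta(k\bar T)\ge|\chi_k|\ge e^{bk}/(2k).$$
This proves the second assertion. ∎

### (c) An example without hyperbolic sets

Choose a star-shaped hypersurface $Y_1\subset\mathbb R^4$ whose Reeb flow contains a locally maximal suspended horseshoe $V'$. For instance, take the double cover of a geodesic flow on $S^2$ with a transverse homoclinic orbit [KW]. The set $V'$ has a cross-section whose return map $\psi_1$ is coded by a subshift of finite type with positive entropy.

Write $Y_1=\{F_1=2\}$, with $F_1$ positively homogeneous of degree two. Choose a smooth convex function $c$ on $[0,\infty)$ that vanishes near $0$ and equals $t-1$ for $t\ge3/2$. Put
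$$F=c\circ F_1,\qquad U(y)=y_1^2-y_2^4+y_2^6,$$
$$K=\{(x,y)\in\mathbb R^4\times\mathbb R^2:F(x)+U(y)\le1\}.$$
Let $Z$ be the radial Liouville field. Convexity gives $ZF\ge F$. So on $Y=\partial K$,
$$Z(F+U)\ge1-U+ZU=1-y_2^4+2y_2^6>0.$$
Thus $K$ is star-shaped, and its Reeb flow is a time change of the flow of $X_F+X_U$.

*No closed orbit is hyperbolic.* There are three cases.

- If $dF$ and $dU$ are both nonzero along the orbit, then $dU|_{TY}$ is a nonzero invariant covector annihilating the flow direction. So $1$ is a multiplier.
- If $dU=0$, then $y_1=0$ and $y_2\in\{0,\pm\sqrt{2/3}\}$. The Hessian of $U$ is semidefinite at these points. So the $\mathbb R^2$ factor contributes multipliers of modulus one.
- If $dF=0$, then the Hessian of $F$ vanishes too. The linearized flow is the identity on the $\mathbb R^4$ factor.

By the closing lemma, a nonempty compact hyperbolic set would have hyperbolic closed orbits nearby. So there is no such set.

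*The essential entropy is positive.* Near $\{y=0\}$, radial projection in $x$ identifies the flow of $X_F+X_U$ with the product flow on $Y_1\times\mathbb R^2$. The derivative of $y_1y_2$ along $X_U$ is $\pm(2y_1^2+4y_2^4-6y_2^6)$, which has constant sign in a punctured neighbourhood of the origin. So the origin is an isolated invariant set. Hence $V=V'\times\{0\}$ is locally maximal, and it inherits a cross-section.

The iterates of its return map have the form
$$\psi^k(x,y)=\big(\psi_1^k(x),\ \varphi_U^{t_k(x)}(y)\big),\qquad t_k>0.$$
Near a fixed point $(x_0,0)$, deform $t_k$ through positive functions to a small constant. The fixed point remains uniformly isolated. Its index is therefore, up to sign, the product of the index of $x_0$ and the index of $X_U$ at the origin. These are $\pm1$ and $-1$.

Thus $|I(w)|=1$ for every periodic word of the horseshoe. There are exponentially many primitive ones, and return times are bounded. Part (b) gives $h_{\rm ess}>0$. ∎
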